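\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\dens}{dens}
\newcommand{\C}{\mathbb C}
\newcommand{\Dow}{\mathcal D}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{The exact piercing bound for spanned hyperplanes\\ in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $b_k(t)$ be the largest number of blue points in a nondegenerate
configuration in $\mathbb{CP}^k$ whose spanned hyperplanes are pierced by
$t$ red points, in the sense of Campbell, Kroeker, and Lund. Lund proved
$b_k(t)\le1.40k^2t$. We determine $b_k(t)$ exactly for all $t$ once $k$
exceeds an absolute constant. For $t\ge5$ the value is
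$(t-2)\bigl(\binom{k+1}2-1\bigr)+k-1$, and Lund's coloring of a Dowling
geometry is the only extremal configuration. For $t=3,4$ the value is larger
by one. We also prove $b_k(t)\le0.70k^2t$ in every dimension. The main tool
is a stability theorem for the degree bound of Kroeker and Lund.
\end{abstract}

\section{Introduction}

Suppose that $t$ red points meet every line spanned by a noncollinear set of
blue points, and that no point has both colors. How many blue points can
there be? The question goes back to Motzkin~\cite{Mot},
Gr\"unbaum~\cite{Gru}, and Erd\H os and Purdy~\cite{EP}. Pinchasi~\cite{Pin}
obtained the bound $3t+1$ in the real plane, and Lund~\cite{Lund} obtained
$(8-4\sqrt2)t-3$ in the complex plane.

Campbell, Kroeker, and Lund~\cite{CKL} extended the question to all
dimensions, and showed that its answer governs the structure of point sets
with large average hyperplane size. We state their problem over $\C$. A
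\emph{point} $[v]$ is a one-dimensional subspace of a complex vector space.
We write $\ip X$ for the span of a finite point set $X$, and call
$\dim\ip X$ its \emph{rank}. Dimensions of subspaces are linear, so lines
and planes have dimensions two and three. Disjoint sets $R$ and $B$ of red
and blue points, together spanning $\C^r$, form an \emph{admissible}
configuration of rank $r$ if
\begin{enumerate}
\item[(C1)] $|B|\ge2$;
\item[(C2)] each hyperplane spanned by points of $R\cup B$ meets $R$;
\item[(C3)] each line spanned by two blue points has a complementary
subspace that is spanned by blue points and misses $R$.
\end{enumerate}
The blue points then span $\C^r$. For $r=3$, condition (C3) is just
noncollinearity. Let $b_k(t)$ be the maximum of $|B|$ over admissible
configurations of rank $k+1$ with $|R|=t$. There are no such configurations
for $t\le2$~\cite{CKL}, so we assume $t\ge3$ throughout.

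It was shown in~\cite{CKL} that $b_k(t)=\Theta_k(t)$ and
$b_k(3)\ge\binom{k+2}2-2$. Lund~\cite{Lund} found the order of growth in
both variables:
\begin{equation}\label{eq:lund}
 (t-2)\left(\binom{k+1}2-1\right)+k-1\le b_k(t)\le\frac{7-2\sqrt2}3k^2t .
\end{equation}
The lower bound uses the cyclic Dowling geometry~\cite{Dow}
\[
 Q_r(m)=\{[e_i]:1\le i\le r\}\cup\{[e_i-\zeta e_j]:i\ne j,\ \zeta\in\mu_m\},
\]
where $\mu_m$ is the group of $m$th roots of unity. In \emph{Lund's coloring}
of $Q_{k+1}(t-2)$, the red points are the $t$ points on $\ip{e_1,e_2}$. For
large $k$ and $t$, the two sides of \eqref{eq:lund} differ by a factor of
about $2.78$. We close the gap.

\begin{theorem}\label{thm:exact}
There is an absolute constant $k_0$ such that, for all $k\ge k_0$ and all
$t\ge3$,
\[
 b_k(t)=(t-2)\left(\binom{k+1}2-1\right)+k-1+
 \begin{cases}1,&t=3,4,\\ 0,&t\ge5.\end{cases}
\]
For $t\ge5$, every extremal configuration is projectively equivalent to
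Lund's coloring.
\end{theorem}

Our examples for $t=3,4$ are real. Thus the real function of~\cite{CKL} also
equals $\binom{k+2}2-2$ at $t=3$ and $(k+1)^2-3$ at $t=4$, when $k\ge k_0$.
Without any restriction on the dimension, we bring the coefficient of $t$
within a factor of $5/4$ of that in the construction.

\begin{theorem}\label{thm:all}
For all $k\ge2$ and $t\ge3$,
\[
 b_k(t)\le\left(\frac54\binom{k+1}2-\frac75\right)t\le0.70k^2t .
\]
\end{theorem}

We do not estimate $k_0$, and we do not determine $b_k(t)$ for $k<k_0$. In
particular, we use Lund's planar bound without improving it. The formula in
Theorem~\ref{thm:exact} fails for $k=2$ and $t\ge5$, since $b_2(t)\ge2t-2$:
for $\zeta\in\mu_{t-1}$, color $[e_1-\zeta e_3]$ and $[e_2-\zeta e_3]$ blue,
and color $[e_1-\zeta e_2]$ and $[e_3]$ red.

Dowling geometries are also the densest complex configurations with no long
line as a minor. Geelen, Nelson, and Walsh~\cite{GNW} proved this when the
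rank is large in terms of the length of the line, and Kroeker and
Lund~\cite{KL} proved the bound in every rank. These results do not apply
directly here, because a contraction can destroy a red point or violate (C3).

\subsection*{Proof sketch.}
Both proofs use the frame method of~\cite{DSW,dBP,KL} and the truncation
argument of~\cite{CKL,Lund}. For Theorem~\ref{thm:all}, we use Lund's planar
eigenvalue estimate at every contraction. For Theorem~\ref{thm:exact}, we
follow the stability method of Simonovits~\cite{Sim}. A counterexample yields
a set that nearly attains the degree bound of~\cite{KL}. Almost all
collinearities in such a set are triples of vectors at $60^\circ$. As in the
theory of line graphs and root systems~\cite{CGSS}, the neighborhood of a
typical point splits into two near-cliques. One of them is nearly invariant
under a finite group of dilations, and this produces a Dowling geometry.
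(Kahn and Kung~\cite{KK} recover Dowling geometries from exact incidence
hypotheses.) The piercing condition then forces every remaining blue point
into that geometry.

\section{Frames and reductions}

For a finite point set $Y$, let $\dens Y$ be the maximum of
$|Y\cap W|/\dim W$ over nonzero subspaces $W$. We use the following form of
Barthe's theorem~\cite{Bar}.

\begin{lemma}[{\cite[Lemma~2.1]{KL}}]\label{lem:frame}
For each $\eta>0$ there is a Hermitian inner product on $\ip Y$ in which unit
representatives of the points satisfy
$\sum_{y\in Y}yy^*\preceq(\dens Y+\eta)\mathrm{Id}$.
\end{lemma}

Let $L$ be a line with $b_L\ge2$ points of $Y$. Write $(b_L\pm\delta_L)/2$,
with $\delta_L\ge0$, for the nonzero eigenvalues of
$S_L=\sum_{y\in Y\cap L}yy^*$. Taking traces of squares as in~\cite{KL}, we get
\begin{equation}\label{eq:moment}
 \sum_L\bigl(b_L(b_L-2)+\delta_L^2\bigr)=2\sum_{x\ne y}|\ip{x,y}|^2
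 \le2(\dens Y+\eta-1)|Y|.
\end{equation}
In particular,
\begin{equation}\label{eq:triples}
 \sum_{L:\,b_L\ge3}b_L^2\le6|Y|\dens Y.
\end{equation}

Call $X$ \emph{$t$-admissible} if it is a set of blue points in an admissible
configuration with at most $t$ red points. A set $R$ of points of $\ip X$
\emph{pierces} $X$ if it meets every hyperplane of $\ip X$ spanned by points
of $X$. We allow $R$ to meet $X$, and we still call its points red.

\begin{lemma}\label{lem:pierce}
A $t$-admissible set of rank at least two is pierced by some set of at most
$t$ points. In particular, at most $t$ of its points are collinear.
\end{lemma}

\begin{proof}
By~\cite[Lemma~5]{Lund}, a subspace of dimension at least two spanned by blue
points has a complement that is spanned by blue points and contains no red
point. Project the red points along this complement.
\end{proof}

The next lemma isolates a step in the proof of~\cite[Theorem~9]{Lund}.

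\begin{lemma}\label{lem:trunc}
Let $X$ have rank $q\ge4$, let $R$ pierce $X$ with $|R|\le t$, and let
$e\in X\setminus R$. There are an integer $s\ge2$ and subspaces
$F_1,\dots,F_l$ through $e$, of dimensions $c_i+2\ge3$, such that
\[
 (s-2)+c_1+\dots+c_l=q-3
\]
and the following holds. The number of lines that miss $R$ and join $e$ to
another point of $X\setminus\bigcup F_i$ is zero if $s=2$. If $s\ge3$, it is
at most one or at most the number of blue points in some admissible
configuration of rank $s$ with at most $t$ red points.
\end{lemma}

\begin{proof}
Whenever we project, we call a point red if it is the image of a red point.
Projecting $X\cup R$ from $e$ gives a configuration $M$ of rank $q-1$
satisfying (C2). While (C3) fails for some blue line, project from a generic
point of that line. This preserves (C2), by~\cite[Lemma~2.4(2)]{CKL}. In rank
two, (C2) allows no blue points. So the process ends in some rank $s\ge2$,
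with a configuration that is admissible or has at most one blue point.

Consider the fibers in $M$ of the total projection that have more than one
point, and let their ranks be $c_i+1$. By~\cite[Lemma~8]{Lund}, $\sum c_i$
equals the number $q-1-s$ of projections. Let $F_i$ be the preimage in
$\ip X$ of the span of the $i$th fiber. The lines to be counted give distinct
blue points of the final configuration.
\end{proof}

\section{A bound in every dimension}

For $q\ge3$, put $V_q=\bigl(\frac54\binom q2-\frac75\bigr)t$. Thus
$V_3=2.35t$ and $V_4=6.1t$. Theorem~\ref{thm:all} is the case $X=B$ of the
next statement, since $\frac58k(k+1)-\frac75\le\frac7{10}k^2$ for all $k$.

\begin{proposition}\label{prop:all}
If $X$ is $t$-admissible of rank $q\ge3$, and $R$ pierces $X$ with $|R|\le t$,
then $|X\setminus R|\le V_q$. Consequently $|X|\le V_q+t$.
\end{proposition}

\begin{proof}
Put $B=X\setminus R$ and $n=|B|$. If $q=3$, then either $B$ is collinear and
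$n\le t$, or Lund's planar bound~\cite[Theorem~3]{Lund} gives
$n\le(8-4\sqrt2)t\le V_3$. Let $q\ge4$, assume the result in smaller ranks,
and suppose that $n>V_q$. For $e\in B$, let $d(e)$ count the lines through
$e$ that are spanned by $B$ and miss $R$.

\emph{A lower bound on the average of $d(e)$.}
By induction, every proper nonzero subspace $W$ has
$|B\cap W|/\dim W\le\frac58(q-2)t<n/q$. So $B$ has rank $q$ and
$\dens B=n/q$. Apply Lemma~\ref{lem:frame} to $B$. On each line $L$ spanned
by $B$ that meets $R$, choose a red unit vector $v_L$. Since
$v_L^*S_Lv_L\ge(b_L-\delta_L)/2$,
\[
 \delta_L^2+\tfrac{14}5v_L^*S_Lv_L\ge\tfrac75b_L-\tfrac{49}{100}=b_L+\sigma_L,
 \qquad\text{where }\sigma_L=\tfrac25(b_L-1)-\tfrac9{100}>0.
\]
Put $\sigma_L=0$ for the other lines. A point of $B$ and a red point lie on
just one line, so $\sum_Lv_L^*S_Lv_L\le t(n/q+\eta)$. Also,
\[
 \sum_{e\in B}(n-1-d(e))=\sum_Lb_L(b_L-2)+\sum_{L\cap R\ne\varnothing}b_L .
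\]
Combine these with \eqref{eq:moment} and let $\eta\to0$, to get
\begin{equation}\label{eq:average}
 \frac1n\Bigl(\sum_ed(e)-\sum_L\sigma_L\Bigr)
 \ge\frac{q-2}qn-\frac{14t}{5q}+1>V_{q-1}.
\end{equation}

\emph{Exceptional points.}
Call $e$ \emph{exceptional} if $d(e)>V_{q-1}$. By Lemma~\ref{lem:trunc} and
induction, $d(e)\le V_s+\sum_i(V_{c_i+2}+t)$, where the first term is omitted
if $s=2$. We have
\[
 V_{c+c'+2}=V_{c+2}+V_{c'+2}+\bigl(\tfrac54cc'+\tfrac3{20}\bigr)t
 \qquad(c,c'\ge1).
\]
The last term exceeds $t$, and it exceeds $2t$ unless $c=c'=1$. Hence an
exceptional point has $s=2$, and either $l=1$, or $l=2$ and $c_1=c_2=1$. So
all lines counted by $d(e)$ lie in a set $F(e)$ that is a hyperplane or, if
$q=5$, a union of two planes through $e$. We take a hyperplane whenever
possible. In both cases,
\[
 V_{q-1}<d(e)\le|B\cap F(e)|\le V_{q-1}+t .
\]

We claim that every exceptional point $e'$ lies in $F(e)$. Suppose not. In
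each subspace making up $F(e)$, at most $t$ points of $B$ are joined to $e'$
by lines meeting $R$, and the others lie in $F(e')$. If $F(e)$ is a
hyperplane, it meets $F(e')$ in a subspace of dimension $q-2$ or in two
lines. So $|B\cap F(e)|$ is at most $2t$ if $q=4$, and at most $V_{q-2}+2t$
if $q\ge5$. Both bounds are less than $V_{q-1}$. If $F(e)$ consists of two
planes, then each has more than $V_4-V_3-t=2.75t$ points of $B$, and one has
more than $3t$. But if $F(e')$ is a hyperplane, it meets one of these planes
in a line, and that plane has at most $2t$ points of $B$. If $F(e')$ consists
of two planes, then both planes of $F(e)$ have at most $3t$. This proves the
claim.

For exceptional $e$, consider the lines joining $e$ to $B\setminus F(e)$.
They all meet $R$, so there are at most $t$ of them. They cover more than
$V_q-V_{q-1}-t\ge\frac{11}4t$ points of $B$ other than $e$. Their values
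$\sigma_L$ therefore sum to at least
$\frac{11}{10}t-\frac9{100}t>d(e)-V_{q-1}$. By the claim, these lines contain
no other exceptional point. Hence
$\sum_ed(e)-\sum_L\sigma_L\le nV_{q-1}$, contrary to \eqref{eq:average}.
\end{proof}

\section{Stability of the degree bound}

From now on we consider sequences of point sets whose ranks tend to infinity,
and suppress the index. ``Almost all'' means all but a proportion $o(1)$. An
$o(\cdot)$ term in a definition refers to a fixed sequence that tends to zero
sufficiently slowly. Estimates are uniform over the objects so defined.

The \emph{deficit} of $x\in X$ is $\lambda(x)=\sum_{L\ni x}(b_L-2)$, where $L$
runs over the lines spanned by $X$. Thus $x$ lies on $|X|-1-\lambda(x)$
spanned lines. Kroeker and Lund~\cite{KL} proved that a set of $N$ points of
rank $r$ has a point of deficit less than $2N/r$.

\begin{theorem}\label{thm:stability}
Let $X$ be a set of $N$ points of rank $r\to\infty$, and put $D=N/r$. Suppose that
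\begin{enumerate}
\item[(S1)] each subspace of dimension $j$ contains at most $(j/r)^{3/2}N$
points of $X$;
\item[(S2)] almost all points have deficit at least $(2-o(1))D$.
\end{enumerate}
Then $|X\mathbin\triangle Q_r(m)|=o(N)$ for some $m\ge1$ and some choice of
basis. In particular, $N=(1+o(1))mr^2/2$.
\end{theorem}

\begin{proof}
By (S1), $D\ge\sqrt r$ and $\dens X=D$. For $Y\subseteq X$ we have
\begin{equation}\label{eq:small}
 \dens Y\le\max_j\min\bigl(|Y|/j,\,D\sqrt{j/r}\bigr)\le(|Y|/N)^{1/3}D .
\end{equation}
Apply Lemma~\ref{lem:frame} to $X$ with $\eta=1$, so that
$\sum_{y\ne x}|\ip{x,y}|^2\le D$ for every $x\in X$. Since
$\sum_x\lambda(x)=\sum_Lb_L(b_L-2)$, condition (S2) and \eqref{eq:moment} give
\begin{equation}\label{eq:tight}
 \sum_L\delta_L^2=o(ND),\quad
 \sum_{x\ne y}|\ip{x,y}|^2=(1+o(1))ND,\quad
 \sum_x|\lambda(x)-2D|=o(ND).
\end{equation}

\emph{Step 1: long lines are negligible.}
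Put $\theta=1/\log r$. A two-point line $xy$ has $\delta_L=2|\ip{x,y}|$, and
only $O(ND)$ pairs lie on other lines. So the pairs with $|\ip{x,y}|<\theta$
contribute $o(ND)$ to the middle sum in \eqref{eq:tight}. Hence almost every
$x$ is \emph{typical}, meaning that $\lambda(x)=(2+o(1))D$ and that at least
$D/2$ points $z$ have $|\ip{x,z}|\ge\theta$. The deficits of the other points
sum to $o(ND)$.

For $z\in X$, let $Y_z$ consist of the points $x$ with $|\ip{x,z}|\ge\theta^2$.
If $z$ is typical, include also all points on lines $L\ni z$ with $b_L\ge3$.
Then $|Y_z|=O(D\theta^{-4})$. Put $y_{L,z}=|L\cap Y_z|$. By
\eqref{eq:triples} and \eqref{eq:small},
\begin{equation}\label{eq:local}
 \sum_{L:\,y_{L,z}\ge3}y_{L,z}^2=o(D^2)\qquad\text{for every }z.
\end{equation}
Discard a family of lines with $\sum b_L^2=o(ND)$. By Markov's inequality, we
can do this so that each remaining line with $b_L\ge3$ contains a typical
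point $x$ and satisfies
\[
 \delta_L=o(b_L),\qquad\sum_{z:\,y_{L,z}\ge3}y_{L,z}^2=o(b_L^2D).
\]
Take such a line, let $|\ip{x,z}|\ge\theta$, and let $z'$ be the orthogonal
projection of $z$ onto $L$. Then $\|z'\|\ge\theta$ and
\[
 (\tfrac12-o(1))b_L\|z'\|^2\le z^*S_Lz\le y_{L,z}\|z'\|^2+b_L\theta^4 .
\]
So $y_{L,z}\ge(\frac12-o(1))b_L$. There are at least $D/2$ choices of $z$, so
one of them has $y_{L,z}\le2$. Therefore $b_L\le4$.

If $b_L=3$, then $\delta_L=o(1)$ forces all three inner products to have
modulus $\frac12+o(1)$. If $b_L=4$, then two of the points lie outside $Y_z$,
and so are nearly orthogonal to $z'/\|z'\|$. As $\delta_L=o(1)$, the other
two are nearly parallel to $z'$. Thus $L$ carries two pairs of nearly
parallel points, and these pairs are nearly orthogonal to each other. Discard
the $o(ND)$ remaining lines that contain an atypical point, and call the
survivors \emph{good triples} and \emph{good quadruples}.

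\emph{Step 2: there are $o(ND)$ good quadruples.}
Suppose there are $\Omega(ND)$ along a subsequence. Call the two points of a
nearly parallel pair in a good quadruple \emph{twins}. The graph of twins has
maximum degree $O(D)$, and by convexity it has $\Omega(ND^2)$ paths of length
two. The ends of such a path are nearly parallel. All but $o(ND)$ pairs with
$|\ip{x,y}|\ge0.9$ are twins, and each pair has $O(D)$ common twins. So there
are $\Omega(ND^2)$ triangles of twins.

The sides of such a triangle are three distinct coplanar lines. On each side,
choose a point of $X$ that is not a vertex. These three unit vectors are
nearly orthogonal to the vertices, so they lie within $o(1)$ of a
two-dimensional subspace. Hence two of them, say $v$ and $z$, have
$|\ip{v,z}|\ge\frac12-o(1)$. The side $L$ containing $v$ then has three points
in $Y_z$: the point $v$, its twin on $L$, and the vertex common to the two
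sides. Each pair $(L,z)$ arises from $O(1)$ triangles. This contradicts
\eqref{eq:local}.

\emph{Step 3: neighborhoods.}
Write $x\sim y$ if $x$ and $y$ are distinct points of a good triple, and let
$x*y$ be its third point. The maximum and average degrees of this graph are
both $(4+o(1))D$. Its edges contribute $(1+o(1))ND$ to the middle sum in
\eqref{eq:tight}, so all but $o(ND)$ nonadjacent pairs have inner product $o(1)$.

A \emph{$j$-star} is a point with an ordered list of $j$ neighbors, its
leaves. For fixed $j$ there are $\Theta(ND^j)$ of these, and a given pair of
points occurs among the leaves of $O(D^{j-1})$. So in almost every $j$-star
the leaves are distinct, and nonadjacent leaves have inner product $o(1)$. We
claim the following.
\begin{enumerate}
\item[(A)] For almost all paths $z\sim x\sim y$, the point $z$ is adjacent to
exactly one of $y$ and $x*y$.
\item[(B)] Almost every $3$-star has two adjacent leaves.
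\end{enumerate}
For (A), note that $x$ is a combination of $y$ and $x*y$ with bounded
coefficients, so $z$ is not nearly orthogonal to both. By \eqref{eq:local},
$z$ is adjacent to all three points of only $o(D^2)$ good triples.

If (B) fails along a subsequence, apply H\"older's inequality to each leaf in
turn. It shows that in a positive proportion of $9$-stars, the leaves form
three groups of three with no edges between different groups. Take such a
star whose leaves are distinct and nearly orthogonal when nonadjacent. Choose
phases so that the leaves have positive inner product with the center $x$,
and let $w$ be their sum. Then $\ip{x,w}=\frac92+o(1)$ and
$\|w\|^2\le9+18\cdot\frac12+o(1)=18+o(1)$. This violates Cauchy--Schwarz.

Call a clique \emph{proper} if no three of its points are collinear and, for
distinct members $a,b,c,d$,
\[
 \{a*b,\ a*c,\ b*c\}\text{ is a good triple},\qquad
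 a\not\sim b*c,\qquad a*b\not\sim c*d .
\]
(For a triangle, the last condition is vacuous.) We next prove:
\begin{enumerate}
\item[(C)] For $j=3,4,5$, only $o(ND^{j-1})$ cliques of size $j$ are improper.
\end{enumerate}
Only $O(ND)$ triangles are collinear. For the other triangles $uab$, put
$p=a*b$ and $\bar a=u*a$. Apply (A) successively to the paths $(u,a,b)$,
$(p,a,u)$, and $(u,\bar a,p)$, each of which determines the triangle. With
$o(ND^2)$ exceptions, we get $u\not\sim p$, then $p\sim\bar a$, and then
$u\sim\bar a*p$.

The projection from $u$ of its neighborhood has density $o(D)$, by
\eqref{eq:small} and because this projection at most doubles density. By
\eqref{eq:triples}, only $o(D^2)$ pairs of good triples through $u$ are
coplanar with a third good triple through $u$. So, with $o(ND^2)$ more
exceptions, $\bar a*p$ lies on the line $ua$ or the line $ub$. It is not on
$ua$, because $p$ is not. It is not $b$, because the line $pb$ meets $ua$ at
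$a$. Hence $\bar a*p=u*b$, which proves (C) for $j=3$.

Suppose that all triangles of a clique $abcd$ are proper, but $a*b\sim c*d$.
Then $a*b$ is adjacent to all of the good triple $\{a*c,a*d,c*d\}$. By
\eqref{eq:local} there are $o(ND^2)$ choices for this point and triple, and
then $O(D)$ choices for the clique. This proves the case $j=4$, and the case
$j=5$ follows.

For an edge $uy$, let $A$ be the set of common neighbors of $u$ and $y$. By
(A), for almost all edges we have $|A|=(2+o(1))D$, and almost no point of $A$
is adjacent to $u*y$. Applying (B) to the stars with center $u$ and leaves
$u*y,a,a'$ shows that, for almost all edges, almost all pairs $a,a'\in A$ are
adjacent. By (C), we can therefore fix $u$ and $A$ so that $|A|=(2+o(1))D$ and
\begin{equation}\label{eq:proper}
 \{u,a,a',x,x'\}\text{ is a proper $5$-clique}
\end{equation}
for almost all $(a,a',x,x')\in A^4$.

\emph{Step 4: a group of dilations.}
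We no longer need the inner product. Fix a vector representing $u$, and
represent each $a\in A$ by the vector for which $u*a=[a-u]$. If $uaa'$ is a
proper triangle, then $a*a'$ is the intersection of $\ip{a,a'}$ and
$\ip{a-u,a'-u}$. Thus
\[
 a*a'=[a-a'].
\]
Call a pair $\{a,a'\}$ \emph{regular} if \eqref{eq:proper} holds for almost
all $(x,x')\in A^2$, and call $a*a'$ its \emph{direction}. Almost all pairs
are regular. A \emph{dilation} is a map $v\mapsto\kappa v+w$ with $\kappa\ne0$.

Let $\{a,a'\}$ be regular with direction $p$, and let $\tau(v)=a+a'-v$. For
almost all $x\in A$, the set $\{u,a,a',x\}$ is a proper $4$-clique. For these
$x$, the good triples $\{p,a*x,a'*x\}$ are distinct, because $a$ is adjacent
to $a*x$ and not to $a'*x$. So they include all but $o(D)$ of the good
triples through $p$. Moreover, $x$ and $\tau x$ cannot both be of this kind,
since we would have $a*\tau x=a'*x$. Hence
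\begin{equation}\label{eq:reflection}
 |A\cap\tau A|=o(D).
\end{equation}

Let $\{c,c'\}$ be a regular pair with the same direction, and let $\phi$ be
the dilation with $\phi a=c$ and $\phi a'=c'$. Comparing the two lists of
triples through $p$, we find for almost every $x\in A$ a point $y\in A$ with
\[
 \{[a-x],[a'-x]\}=\{[c-y],[c'-y]\}.
\]
The affine triangles $aa'x$ and $cc'y$ have parallel sides. So either
$a*x=c*y$ and $y=\phi x$, or $a*x=c'*y$ and $y=\phi\tau x$. Suppose that
$(x_1,y_1)$ is of the first type and $(x_2,y_2)$ is of the second. Then
$\{a,a',x_1,x_2\}$ and $\{c,c',y_1,y_2\}$ are not both proper $4$-cliques, as
this would give $a*x_1\sim a*x_2$ and $c*y_1\not\sim c'*y_2$. By regularity,
there are $o(D^2)$ such pairs $(x_1,x_2)$. So one of the types occurs only
$o(D)$ times.

Consequently, for some $\delta=o(1)$ independent of the two pairs, the set
\[
 \Phi=\{\text{dilations }\psi:|A\cap\psi A|\ge(1-\delta)|A|\}
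\]
contains one of the two dilations taking $\{a,a'\}$ to $\{c,c'\}$. This set is
finite and closed under inverses. A product $\psi$ of two of its elements
maps some regular pair $\{a,a'\}$ to a regular pair, so $\psi\in\Phi$ or
$\psi\tau\in\Phi$. The second case gives $|A\cap\tau A|\ge(1-3\delta)|A|$,
contrary to \eqref{eq:reflection}. So $\Phi$ is a group. Put $m=|\Phi|$. Each
point of $X$ is the direction of at most $m$ regular pairs.

The group $\Phi$ fixes the centroid $w$ of an orbit, so it consists of the
maps $w+v\mapsto w+\zeta v$ with $\zeta\in\mu_m$. By averaging over $\Phi$,
almost all of $A$ lies in orbits $w+\mu_mv_1,\dots,w+\mu_mv_s$, with
$v_i\ne0$, each of which lies almost entirely in $A$. Thus $sm=(2+o(1))D$.
The regular pairs in these orbits have at least $(2-o(1))D^2/m=(1-o(1))sD$
directions. These directions are points of $X$ of the form $[v_i-\zeta v_j]$.
If the $v_i$ have rank $d$, then (S1) gives $(1-o(1))s\le d\sqrt{d/r}$. As
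$d\le\min(s,r)$, both $d$ and $s$ are $(1+o(1))r$. Hence $N=(1+o(1))mr^2/2$,
and these directions include almost all of $X$. Extend a maximal independent
subset of the $v_i$ to a basis. Only $o(mr^2)$ directions involve the omitted
$v_i$, and all the others lie in $Q_r(m)$.
\end{proof}

\section{Piercing dense subsets of a Dowling geometry}

Let $U_s=\C^s$ if $m\ge2$, and let $U_s=\{v\in\C^s:\sum v_i=0\}$ if $m=1$. In
both cases $\Dow=Q_s(m)\cap U_s$ is a copy of $Q_{\dim U_s}(m)$. The points
$[e_i-\zeta e_j]$, with $j\ne i$ and $\zeta\in\mu_m$, are the \emph{edges at
$i$}. A finite point set in $U_s$ is \emph{rich} if it contains at least
$0.9ms$ edges at every index. Two special red sets will appear:
\begin{align*}
 R_3&=\{[e_1-e_2],\ [e_3-e_4],\ [e_1+e_2-e_3-e_4]\},\\
 R_4&=\{[e_1-e_2],\ [e_1-e_3],\ [e_2-e_3],\ [e_1+e_2+e_3]\}.
\end{align*}

\begin{proposition}\label{prop:cover}
Let $X$ be rich, with $s\to\infty$, and let $R$ pierce $X$. Suppose either that
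$m\to\infty$ and $|R|\le(1+o(1))m$, or that $m$ is constant and $|R|\le m+2$.
Then eventually $X\subseteq\Dow\cup R$, and one of the following holds:
\begin{enumerate}
\item[(i)] $|R|\ge m+3$ and $|R\cap\Dow|\ge m$;
\item[(ii)] $R$ consists of $m+2$ collinear points of $\Dow$;
\item[(iii)] $m\le2$, and $R=R_{m+2}$ after permuting the coordinates and
multiplying them by elements of $\mu_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first find subspaces spanned by points of $X$. Let $\zeta_1,\dots,\zeta_s$
be independent and uniform in $\mu_m$. For a set $J$ of at least $s/4$
indices, put $\ell_J(v)=\sum_{i\in J}\zeta_iv_i$. The edges of $X$ in
$\C^J\cap\ker\ell_J$ form a graph on $J$. Given $\zeta_i$, the edges of this
graph at $i$ appear independently, and their expected number is at least
$|J|-0.1s\ge0.6|J|$. By Hoeffding's inequality, with probability $1-o(1)$ all
degrees exceed $|J|/2$. The graph is then connected, so its edges span
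$\C^J\cap\ker\ell_J$. This remains true if two of the $\zeta_i$ are
prescribed. If $m\ge2$, it follows that points of $X$ span $\C^J$.

\medskip\noindent\textbf{Case 1: $m\to\infty$.}
With probability $1-o(1)$, the hyperplane $\sum_i\zeta_iv_i=0$ is spanned by
$X$, and so meets $R$. It contains no point of support at most two other than
edges. It contains a given point of larger support with probability at most
$3/m^2$. To see this, single out two nonzero terms of the sum. The other
terms add to zero with probability at most $1/m$. If they do not, at most two
values of the remaining pair $(\zeta_i,\zeta_j)$ work, because distinct
circles meet at most twice. So the hyperplane contains a red edge with
probability $1-o(1)$.

Reveal the $\zeta_j$ in any order, and let $p_jm$ be the number of red edges
whose later index is $j$. We avoid all red edges with probability at least
$\prod_j\max(0,1-p_j)$. Since $\sum p_j\le1+o(1)$, some $p_j$ is at least
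$1-o(1)$. Repeat the argument with that index placed first. After relabeling,
all but $o(m)$ red points are edges on $\ip{e_1,e_2}$. Let $R'$ be the set of
the other red points.

Now prescribe $\zeta_1$ and $\zeta_2$. Each red point outside $\ip{e_1,e_2}$
lies on the random hyperplane with probability at most $1/m$. So the point in
which the hyperplane meets $\ip{e_1,e_2}$ must be red. Thus all $m$ edges on
this line are red. If (i) fails, then $|R'|\le2$. Choose $J$ of size
$\lfloor s/2\rfloor$ that contains $2$, omits $1$, and meets the support of
each point of $R'\setminus\{[e_1]\}$. With probability $1-o(1)$, the
hyperplane $\ker\ell_J$ is spanned by $X$ and misses $R\setminus\{[e_1]\}$.
So $[e_1]\in R$. Likewise $[e_2]\in R$, and (ii) holds.

Suppose that $x\in X\setminus(\Dow\cup R)$. Partition the indices into nearly
equal sets $J\ni1$ and $K\ni2$, both meeting the support of $x$. Put
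$\pi=(\ell_J,\ell_K)$. With probability $1-o(1)$, the vector $\pi x$ is not a
multiple of any $(1,-\zeta)$ with $\zeta\in\mu_m$. This is clear if $x$ has
support two. Otherwise, the argument with circles shows that
$|\ell_J(x)|=|\ell_K(x)|$ has probability at most $3/m$. For $\rho\in R'$,
\[
 \det(\pi x,\pi\rho)=\sum_{i\in J,\,j\in K}(x_i\rho_j-x_j\rho_i)\zeta_i\zeta_j .
\]
Some coefficient is nonzero, since $\rho$ is not proportional to $x$ and both
parts meet the support of $x$. So the determinant vanishes with probability
at most $2/m$. Hence, with probability $1-o(1)$, the hyperplane
$\ker\pi+\ip x$ is spanned by $X$ and misses $R$. This is a contradiction.

\medskip\noindent\textbf{Case 2: $m$ is constant.}
Put $\Omega=\mu_m\cup\{0\}$, and let $f_1,f_2$ be the standard basis of
$\C^2$. Let $\Pi$ be the set of linear maps $\pi:\C^s\to\C^2$ with all columns
in $\Omega f_1\cup\Omega f_2$. Choose the columns independently, giving
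probability $1/3$ to zero and $1/(3m)$ to each other value. With probability
$1-o(1)$, points of $X$ span both $U_s\cap\ker\pi$ and $U_s\cap\ker a$, where
$a$ is the first row of $\pi$, and these subspaces have codimensions two and
one in $U_s$. So, for each $x\in X$, the polynomials
\[
 g(a)=\prod_{\rho\in R}\sum_ia_i\rho_i,\qquad
 g_x(\pi)=\prod_{\rho\in R}\det(\pi x,\pi\rho)
\]
vanish with probability $1-o(1)$.

A nonzero sum of functions, each depending on at most $d$ columns, is nonzero
with probability at least $(3m)^{-d}$. Indeed, expand it in a product basis
containing the constant function, and take a maximal set of columns occurring
in one term. It is a nonzero function of these columns, whatever the values
of the others. Thus, for large $s$, the polynomial $g$ vanishes on all of
$\Omega^s$, and $g_x$ vanishes on all of $\Pi$.

\emph{The red set.}
Reducing $g$ by the relations $a_i^{m+1}=a_i$ gives zero. As $g$ is
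homogeneous, each of its monomials has an exponent at least $m+1$. Evaluating
at $e_i$ and $e_i+e_j$, we conclude that $|R|=m+2$ and
\begin{equation}\label{eq:g}
 g=\sum_{i\ne j}c_{ij}a_i^{m+1}a_j,\qquad c_{ij}=-c_{ji}.
\end{equation}
Call $\pi\in\Pi$ \emph{allowed} if its kernel misses $R$. Then
$g\circ\pi^{\mathsf T}$ is a nonzero binary form of degree $m+2$ vanishing on
$\Omega^2$, so $\pi$ maps $R$ bijectively onto $Q_2(m)$. Since $g_x(\pi)=0$,
\begin{equation}\label{eq:allowed}
 \pi x=0\ \text{ or }\ [\pi x]\in Q_2(m)
 \qquad\text{for all $x\in X$ and all allowed $\pi$.}
\end{equation}

Let $I$ be the union of the supports of the red points. For $i\in I$, the
degree of $g$ in $a_i$ is $m+1$. So exactly one red point $\rho^{(i)}$ has
$i$th coordinate zero. Let $i,j\in I$ be distinct.
\begin{enumerate}
\item[(a)] If $\rho^{(i)}\ne\rho^{(j)}$, then projection onto these two
coordinates is allowed. So the ratios $\rho_i/\rho_j$ of the other $m$ red
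points run through $-\mu_m$.
\item[(b)] If $\rho^{(i)}=\rho^{(j)}$, then the ratios $\rho_i/\rho_j$ of the
other $m+1$ red points run through a coset of $\mu_{m+1}$. Indeed, no monomial
in \eqref{eq:g} involves three variables, so
$\prod_{\rho\ne\rho^{(i)}}(\rho_ia_i+\rho_ja_j)$ has no mixed terms.
\end{enumerate}

Let $m=1$, and partition $I$ according to $\rho^{(i)}$. There are at least two
parts, and by (b) each has at most two elements. If there are three parts,
then (a) shows that each red vector is constant on each part. By (b) the
parts are singletons, which gives (ii). If there are two parts, each is the
support of a red vector with sum zero. So each has two elements, and (a)
gives $R=R_3$.

Let $m\ge2$. In case (b), applying (a) with an index in the support of
$\rho^{(i)}$ would put $m$ of the ratios $\rho_i/\rho_j$ in $\mu_m$. But a coset
of $\mu_{m+1}$ meets $\mu_m$ at most once. So the $\rho^{(i)}$ are distinct.
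If $|I|=2$, we get (ii). Otherwise, say $1,2,3\in I$. Some red point has its
first three coordinates nonzero, with all ratios in $-\mu_m$, so $m$ is even.
Now $g$ vanishes at the $m^2$ vectors $(1,\zeta,\zeta',0,\dots,0)$ with
$\zeta,\zeta'\in\mu_m$. The factors given by $\rho^{(1)},\rho^{(2)},\rho^{(3)}$
vanish at $m$ of them each. Each other factor vanishes at no more than two,
and at none unless $3\mid m$. Thus $m^2\le3m$, or $m\ge6$ and $m^2\le5m-2$.
Hence $m=2$. If $|I|=4$, then each red point has exactly three nonzero
entries, which we can take to be $\pm1$, and $g(1,\dots,1)\ne0$. So $|I|=3$,
and (a) gives $R=R_4$ after changes of sign.

\emph{The other points, for $m\ge2$.}
Suppose that $x\in X\setminus(\Dow\cup R)$. A map is allowed if its columns in
$I$ are $f_1,f_2$ and, when $|I|=3$, zero, in any order. So every vector $v$
of support at least two has an allowed image $(v_i,v_{i'})$ with
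$v_iv_{i'}\ne0$: choose $i,i'$ in the support, taking indices from $I$ as far
as possible. By \eqref{eq:allowed}, $x$ has support at least three.

If $x_j\ne0$ for some $j\notin I$, apply this to $v=x-x_je_j$ and let the
$j$th column vary over $\Omega f_1$. Then \eqref{eq:allowed} gives
$x_i+x_j\Omega=-x_{i'}\Omega$. Summing both sets gives $x_i=0$, a
contradiction. So $R=R_4$ and $x$ has support $I$, with entries $\pm1$ up to
scale. The allowed columns $f_1,-f_1,f_2$, in their various orders, now force
$x_1=x_2=x_3$. Thus $x$ is red, a contradiction.

\emph{The other points, for $m=1$.}
Here a map in $\Pi$ is a partition of the indices into three classes, and
\eqref{eq:allowed} says that $x$ sums to zero on some class. If $|I|=3$, the
partitions separating all of $I$ are allowed. If $R=R_3$, a partition is
allowed if it splits $I$ into $\{i\}$, $\{j\}$, and the remaining pair, where
$i\in\{1,2\}$ and $j\in\{3,4\}$. Let $x\in X\setminus\Dow$, so that $x$ has
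support at least three. If this support lies in $I$, then $R=R_3$ and
$x_ix_j(x_i+x_j)=0$ for all such $i,j$. Hence $x$ is the red point
$[e_1+e_2-e_3-e_4]$.

Otherwise we contradict \eqref{eq:allowed}. Partition $I$ in an allowed way.
If $x$ has at least two nonzero entries in $I$, we can make two class sums
nonzero, by isolating a nonzero entry different from $\sum_{i\in I}x_i$. Add
the other nonzero entries one at a time, each to a class of sum zero if there
is one. Just before the last entry $x_j$ is added, at least two sums are
nonzero. If all three are, then they are not all $-x_j$, since their total is
$-x_j$. So $x_j$ can be placed to make all three sums nonzero.
\end{proof}

\section{Proof of the exact bound}

Let $h(r,t)$ be the value claimed for $b_{r-1}(t)$ in Theorem~\ref{thm:exact}.
Thus $h(r,t)=|Q_r(t-2)|-t$ for $t\ge5$, and it is larger by one for $t=3,4$.
We first remove the error term from Theorem~\ref{thm:stability}.

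\begin{proposition}\label{prop:exact}
Let $X$ be a $t$-admissible set of rank $r\to\infty$ and size
$N\ge(1-o(1))(t-2)r^2/2$, where $t$ may vary. Suppose that (S1) holds and that
all but at most $t$ points have deficit at least $(2-o(1))N/r$. Let $R$ pierce
$X$, with $|R|\le t$. Then eventually $|X\setminus R|\le h(r,t)$. If equality
holds and $t\ge5$, then $(R,X\setminus R)$ is Lund's coloring.
\end{proposition}

\begin{proof}
Take $m$ from Theorem~\ref{thm:stability}. Then $D=N/r=(1+o(1))mr/2$ and
$t-2\le(1+o(1))m$. It suffices to treat subsequences on which $m$ is constant
or tends to infinity. On these, sets of at most $t$ points satisfy the size
condition of Proposition~\ref{prop:cover}. Note also that $t=o(D)$.

Call a subspace $W$ \emph{coordinatized} if it can be identified with some
$U_s$ so that $X$ contains at least $0.9m(r+1)$ edges at every index. Then
$X\cap W$ is rich. Deleting $o(r)$ indices from the basis in
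Theorem~\ref{thm:stability} gives a coordinatized subspace containing almost
all of $X$. Let $W\cong U_s$ be a maximal coordinatized subspace containing
it, so that $s=(1+o(1))r$. We claim that $W=\ip X$.

Suppose not, and put $Y=X\setminus W$. Then $|Y|=o(N)$, and $|Y|\ge D$ by (S1).
So the deficits of the points of $Y$ sum to at least $(2-o(1))D|Y|$. A line
meeting $Y$ has at most one point in $W$. By \eqref{eq:triples} and
\eqref{eq:small}, the lines with three or more points of $Y$ contribute
$o(D|Y|)$ to this sum. Hence some $y\in Y$ lies on at least $(2-o(1))D$ lines
that contain another point of $Y$ and a point of $W$. Thus $W'=W+\ip y$
contains at least $(1-o(1))ms$ points of $Y$.

By Lemma~\ref{lem:pierce}, some set $R'$ of at most $t$ points pierces
$X\cap W'$. Choose a set $A$ of $(1+o(1))ms$ points of $(Y\cap W')\setminus R'$,
and represent them by vectors in $y+W$. For $a\in A$, project $W'$ onto $W$
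from $a$. The image of $X\cap W'$ is rich, and the image of $R'$ pierces it.
Proposition~\ref{prop:cover} applies to every sequence of choices of $a$. So
eventually $[a-a']\in\Dow$ for all distinct $a,a'\in A$ whose line misses
$R'$. Only $o(D^2)$ pairs in $A$ are collinear with a third point of $A$, and
at most $t|A|$ other pairs span a line meeting $R'$. Therefore
$[a-a']\in\Dow$ for almost all pairs. Moreover, we can choose $a_0\in A$ so
that the points $[a-a_0]$, for almost all $a$, are distinct points of $\Dow$.

Consider the supports of these vectors $a-a_0$. Each pair of indices occurs
at most $m$ times. Each singleton occurs at most once, and only if $m\ge2$. So
a proportion at least $\frac12-o(1)$ of the supports are pairs. If one support
is a pair and another is disjoint from it, then the corresponding difference
$a-a'$ is not in $\Dow$. Hence some pair $\{i,i'\}$ meets almost all supports,
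and almost all of them have the form $\{i,j\}$ or $\{i',j\}$ with $j\ne i,i'$.
Two such supports almost always have different indices $j$. It follows that
almost all have the same form, say $\{i,j\}$, and that almost all the vectors
$a-a_0$ have the same $i$th coordinate $\kappa\ne0$.

Thus almost every $a\in A$ equals $a_0+\kappa(e_i-\zeta e_j)$ for some $j$ and
some $\zeta\in\mu_m$. Identify $W'$ with $U_{s+1}$ by sending $a_0/\kappa$ to
$e_{s+1}-e_i$. These points become $(1-o(1))mr$ edges at the index $s+1$. So
$W'$ is coordinatized, contrary to maximality. This proves the claim.

Now apply Proposition~\ref{prop:cover} to $X$ and $R$. It gives
$X\setminus R\subseteq\Dow\setminus R$, where $\Dow\cong Q_r(m)$. In case (i),
\[
 |X\setminus R|\le(t-3)\left(\binom r2-1\right)+r<h(r,t).
\]
In cases (ii) and (iii), $|X\setminus R|\le h(r,m+2)\le h(r,t)$. Equality
requires $m=t-2$ and $X\setminus R=\Dow\setminus R$. For $m\ge3$, the only lines
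with $m+2$ points of $\Dow$ are the coordinate lines, so we obtain Lund's
coloring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The lower bound is \eqref{eq:lund} for $t\ge5$,
\cite[Proposition~2.1]{CKL} for $t=3$, and Proposition~\ref{prop:four} below
for $t=4$. Suppose that the upper bound or the uniqueness assertion fails for
a sequence of admissible configurations $(R,B)$ of rank $r\to\infty$, with
$t=|R|$ allowed to vary. Then $|B|\ge h(r,t)\ge(t-2)(r-2)^2/2$.

For $3\le j<r$, let $n_j$ be the largest size of a $t$-admissible set of rank
at most $j$, and put $n_r=|B|$. Let $\varepsilon=(\log r)^{-1/2}$ and
$\alpha=2-\varepsilon$. Choose $q$ with $3\le q\le r$ to maximize
$n_q/(q-2)^\alpha$, and put $N=n_q$. Then
\begin{equation}\label{eq:choice}
 \frac N{(q-2)^2}\ge\left(\frac{r-2}{q-2}\right)^{\varepsilon}
 \frac{h(r,t)}{(r-2)^2}\ge\frac{t-2}2 .
\end{equation}
Proposition~\ref{prop:all} gives $N\le tq^2$, so the factor raised to the
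power $\varepsilon$ in \eqref{eq:choice} is at most $e^{O(1/\varepsilon)}$.
Hence $\log q\ge\log r-O(\sqrt{\log r})$, and $\varepsilon q\to\infty$.

If $q=r$, take $X=B$ and $R_X=R$. Otherwise, let $X$ attain $n_q$, and let
$R_X$ be a piercing set from Lemma~\ref{lem:pierce}. By maximality, $X$ has
rank exactly $q$. For $3\le j<q$ we have
$n_j\le N((j-2)/(q-2))^\alpha\le N(j/q)^{3/2}$, and a line has at most
$t=O(N/q^2)$ points. So $X$ satisfies (S1). Let $e\in X\setminus R_X$. By
Lemma~\ref{lem:trunc} and the superadditivity of $c\mapsto c^\alpha$, the point
$e$ lies on at most $t+N((q-3)/(q-2))^\alpha$ spanned lines. Its deficit is
therefore at least $(2-o(1))N/q$, and Proposition~\ref{prop:exact} applies.

If $q=r$, that proposition contradicts the choice of $(R,B)$. If $q<r$, it
gives $N\le h(q,t)+t$. Now
\[
 \frac{h(j,t)}{(j-2)^2}=\frac{t-2}2\left(1+\frac3{j-2}\right)+\frac1{j-2}+O(j^{-2}),
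\]
and $q^{-2}=O(1/q-1/r)$. So \eqref{eq:choice} yields
\[
 1+\varepsilon q\left(\frac1q-\frac1r\right)
 \le\left(\frac{r-2}{q-2}\right)^{\varepsilon}
 \le1+O\left(\frac1q-\frac1r\right).
\]
This is impossible, because $\varepsilon q\to\infty$.
\end{proof}

\section{A construction with four red points}

The set $R_3$ is the red set used in~\cite[Proposition~2.1]{CKL}. The set $R_4$
gains one blue point over Lund's coloring for the same reason: one of its
points lies outside the Dowling geometry. The verification follows that
of~\cite[Proposition~10]{Lund}.

\begin{proposition}\label{prop:four}
For every $r\ge3$, the red set $R_4$ and the blue set $Q_r(2)\setminus R_4$ form
a real admissible configuration with $r^2-3=h(r,4)$ blue points.
\end{proposition}

\begin{proof}
The count and (C1) are immediate. A hyperplane spanned by points of $Q_r(2)$
has a normal vector $a$ determined by equations of the forms $a_i=0$ and
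$a_i=\pm a_j$. So we may take $a\in\{0,1,-1\}^r$. Either two of $a_1,a_2,a_3$
are equal, or their sum is zero. This gives (C2).

For (C3), let $L$ be a blue line. By symmetry, assume that $e_3\notin L$. The
map sending $e_1,e_2,e_3$ to $f_1,f_2,0$ is injective on
$L\cap\ip{e_1,e_2,e_3}$. So it extends to a map $\pi:\C^r\to\C^2$ that is
injective on $L$. The determinant of $\pi|_L$ is an affine function of each
column $\pi e_i$. For $i=4,\dots,r$ in turn, we can therefore replace that
column by $0$, $f_1$, or $f_2$ and keep the determinant nonzero. The kernel of
the resulting map is complementary to $L$ and misses $R_4$. It is spanned by
$e_3$ and one of $e_i$, $e_i-e_1$, $e_i-e_2$ for each $i\ge4$, all of which
are blue.
\end{proof}

\end{document}
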